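\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent{\em Proof:} }
\newcommand{\epf}{\hspace*{\fill}\rule{1ex}{1.4ex}\medskip}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Bloch--Okounkov $n$--point functions for arbitrary\\ vertex operator superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
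\maketitle

\begin{abstract}
We study graded $q$--traces of products of bilocal zero modes. These $n$--point functions were introduced by Milas, who analyzed them for free fields. For arbitrary vectors in an arbitrary vertex operator superalgebra we express them as finite sums of $1$--point functions, with coefficients built from the Kronecker function. When the $1$--point functions converge, we obtain $q$--difference equations, a meromorphic continuation, and a sharp bound for the polar set. When the $1$--point functions are modular, we obtain an exact modular transformation law. We also compute the Bloch--Okounkov function of level $-1$ for every $n$, a problem left open by Cheng, Taylor and Wang.
\end{abstract}

\section{Introduction}

Let $V$ be a vertex operator superalgebra, $M$ a $V$--module and $u_i,v_i\in V$. Write $X(u,x)=Y(x^{L(0)}u,x)$, and let $o(\cdot)$ denote the constant term in $x$. In \cite{Mi}, Milas attached to these data the {\em $n$--point function}
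\begin{equation}\label{G}
G=\tr|_M\, o\big(X(u_1,t_1x)X(v_1,x)\big)\cdots o\big(X(u_n,t_nx)X(v_n,x)\big)\,q^{\bar L(0)},
\end{equation}
where $\bar L(0)=L(0)-c_V/24$. For a pair of charged fermions it gives the function of Bloch and Okounkov \cite{BO}. In that case Theorem 3.2 of \cite{Mi} provides $q$--difference equations, a domain of convergence and a meromorphic continuation. The Majorana fermion, and free bosons for $n\le 2$, are treated there in the same way.

All these results require the singular parts of the operator products of the $u_i$ and $v_j$ to be scalars. Otherwise the recursion of \cite{Mi} does not close (see Remark 5.2 there). We remove this hypothesis. To do so we allow zero modes of products of any number of fields, which we call {\em clusters}. Their span is closed under commutators.

Put $t_i=e^{y_i}$, $q=e^{2\pi i\tau}$ and $\Lambda=2\pi i(\Z+\Z\tau)$. The results are arranged as follows.
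\begin{itemize}
\item[(i)] Section 2 contains a recursion formula that removes one zero mode from a symmetrized product. Its kernel is the Kronecker function.

\item[(ii)] Section 3 contains the main result, Theorem \ref{main}. For every $V$, $M$ and $n$, the function $G$ is a finite sum of $1$--point functions with explicitly computable coefficients that do not depend on $M$. If the $1$--point functions converge, then $G$ converges for $\sum|\re y_i|<2\pi\im\tau$, $y_i\notin2\pi i\Z$, satisfies explicit $q$--difference equations, and extends meromorphically to $\C^n$. Its poles lie on
$$y_i\in\Lambda\qquad\mbox{and}\qquad \delta_1y_1+\dots+\delta_ny_n\in\Lambda\setminus 2\pi i\Z,\quad \delta_i\in\{0,\pm1\}.$$
If the $1$--point functions are modular, we find the exact modular transformation of the symmetrization of $G$.

\item[(iii)] In Section 4 we recover the equations of \cite{Mi} for charged fermions. We also show that the Majorana fermion has all the poles allowed in (ii).

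\item[(iv)] In Section 5 we give a closed formula for the $n$--point functions of level $-1$. They were computed for $n\le2$ in \cite{CTW}, where the general case is stated as open.
\end{itemize}

Later work on (\ref{G}), as far as we know, concerns free fields and lattices. It includes other levels and classical types \cite{CW,TW,CTW}, Fourier coefficients \cite{BM}, the quasi--Jacobi property of the Bloch--Okounkov function \cite{vI}, and its expression through the Kronecker function \cite{Zo}.

For general $V$, the existing results concern zero modes $o(a)$ of single vectors. Zhu's recursion \cite{Zh} (see \cite{MTZ} for the twisted version) was extended to traces with such zero modes in \cite{GHJ,AK}, and our recursion is proved by the same use of cyclicity. Quasimodularity of these traces is proved in \cite{AK} for holomorphic $V$ and in \cite{HM} for Heisenberg algebras. That symmetrization gives pure weight and an anomaly equation is due, for constant terms of elliptic functions, to Oberdieck and Pixton \cite{OP}; see also \cite{LZ}. The modular transformation of $\tr e^{o(a)}q^{\bar L(0)}$ was derived by Ashok, Sengupta, Sudhakar and Watts \cite{ASSW}, following Dijkgraaf \cite{Di} (see also \cite{GLT}). These works describe the Laurent coefficients of $G$ at $y=0$ one at a time. They do not give its continuation, its poles or its difference equations.

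{\em n.b.} Sengupta \cite{Se} recently conjectured that traces with additional fields transform by the effective charge of \cite{ASSW} together with a local dressing of the fields, and checked this through third order. Corollary \ref{gge} proves such a law to all orders. We specify the dressing by a differential equation, and do not rewrite it in the nested form used in \cite{Se}.

\section{Correlation functions}

\subsection{Clusters and their zero modes}

Let $V=\bigoplus_{r\in\frac12\Z}V_r$ be a vertex operator superalgebra. The parity of a vector need not be determined by its weight. Let $M=\bigoplus_{r\in h+\frac12\Z_{\ge0}}M_r$ be a $\Z/2$--graded module with finite--dimensional $L(0)$--eigenspaces $M_r$. Fix a diagonalizable automorphism $g$ of $V$ with eigenvalues of modulus one. Fix also an even operator $g$ on $M$ which commutes with $L(0)$ and satisfies $gY(a,x)=Y(ga,x)g$. Put
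$$\langle A\rangle={\rm str}|_M\,A\,g\,q^{\bar L(0)}.$$
The ordinary trace is the case in which $g$ is the parity involution.

From now on we use additive coordinates:
$$X(a,z)=Y(e^{zL(0)}a,e^z),\qquad Y[a,z]=Y(e^{zL(0)}a,e^z-1)=\sum_{j\in\Z}a[j]z^{-j-1}.$$
Then $(V,Y[\ ,\ ])$ is again a vertex operator superalgebra, with Virasoro operators $L[j]$ \cite{Zh}. We call $a$ {\em homogeneous} if it has a definite parity $|a|$, $L[0]a=\wt(a)a$ and $ga=\lambda a$. Its {\em twist} is $\chi=(\alpha,\lambda)$, where $\alpha\in\{0,\frac12\}$ and $\alpha\equiv\wt(a)$ mod $\Z$. Twists form a group, whose unit $(0,1)$ we denote by $1$.

We use the standard rationality, commutativity and associativity properties \cite{FHL,Zh} in the following form.
\begin{itemize}
\item[(V1)] Each matrix coefficient of $X(a_1,y_1)\cdots X(a_k,y_k)$ converges for $\re y_1>\dots>\re y_k$. The sum is a Laurent polynomial in the $e^{y_p/2}$ divided by $\prod_{p<r}(e^{y_p}-e^{y_r})^N$, where $N$ depends only on the $a_p$. It is supersymmetric in the pairs $(a_p,y_p)$, and $y_p\mapsto y_p+2\pi i$ multiplies it by $(-1)^{2\alpha_p}$.
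\item[(V2)] Its Laurent expansion at $y_p=y_{p+1}$ is obtained by replacing the two corresponding factors by $X(Y[a_p,y_p-y_{p+1}]a_{p+1},y_{p+1})$. Also $\partial_yX(a,y)=X(L[-1]a,y)$.
\end{itemize}

A {\em cluster} is a nonempty list $\ba=(a_1,y_1;\dots;a_k,y_k)$. Its {\em entries} $a_p$ are homogeneous vectors, and its {\em positions} $y_p$ are pairwise distinct linear forms in some complex variables. Clusters that occur together depend on disjoint sets of variables. The parity and the weight of $\ba$ are the sums of those of its entries, and its twist is their product. A cluster, or a vector, is {\em neutral} if it is even and has twist $1$. We write $\ba+z$ for $\ba$ with all positions translated by $z$, and $(\ba,\bb)$ for concatenation.

Let $X(\ba):M\to\prod_rM_r$ be the operator whose matrix coefficients are the functions in (V1). If $\ba$ has twist $(\alpha,\lambda)$, then
$$X(\ba+z)=\sum_{k\in\alpha+\Z}\ba_k\,e^{-kz},\qquad \ba_k:M_r\to M_{r-k}.$$
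For neutral $\ba$ we put $o(\ba)=\ba_0$. This operator commutes with $gq^{\bar L(0)}$.

As a function of $w\in\C/2\pi i\Z$, the operator $X(\ba+w,\bb)$ is singular only at the points $w_0=y_r-y_p$, where $(a_p,y_p)$ is in $\ba$ and $(b_r,y_r)$ is in $\bb$. These points are distinct. By (V2), the expansion in $\xi=w-w_0$ is $X$ applied to
\begin{equation}\label{glue}
\pm\sum_{i\ge0}\sum_{j\in\Z}\frac{\xi^{i-j-1}}{i!}\,\big(L[-1]^i\ba'+w_0;\ a_p[j]b_r,y_r;\ \bb'\big).
\end{equation}
Here $\ba',\bb'$ are the remaining entries, $L[-1]$ acts by the Leibniz rule, and $\pm$ is the sign of the reordering. We call the clusters in (\ref{glue}) {\em gluings} of $\ba$ to $\bb$. They have the following properties.
\begin{itemize}
\item[(G1)] The coefficient of $\xi^m$ is a finite combination of gluings of weight $\wt\ba+\wt\bb+m$. Each has one entry fewer than $(\ba,\bb)$.
\item[(G2)] Every position of $\bb$ is a position of the gluing. A difference of two positions of the gluing is a difference of positions of $\ba$ plus a difference of positions of $\bb$.
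\end{itemize}
Using (\ref{glue}), we define the formal combinations of clusters
$$\ba[j]\bb=\sum_{w_0}\Res_{w=w_0}w^j\,(\ba+w,\bb),\qquad j=0,1.$$
For $j=1$ the coefficients depend on the positions, and we treat them as scalars. For single vectors at position $0$ this is the usual $a[j]b$.

\begin{lemma}\label{comm}
The supercommutator $[\ba_k,X(\bb)]$ equals $\sum_{w_0}\Res_{w=w_0}e^{kw}X(\ba+w,\bb)$. In particular, $[o(\bc),\bb_k]=(\bc[0]\bb)_k$ for neutral $\bc$.
\end{lemma}
\pf For $\re w\gg0$, the operator $X(\ba+w,\bb)$ expands as $\sum_k\ba_kX(\bb)e^{-kw}$. For $\re w\ll0$ it expands as $(-1)^{|\ba||\bb|}\sum_kX(\bb)\ba_ke^{-kw}$. Multiply by $e^{kw}$ and apply the residue theorem on $\C/2\pi i\Z$. \epf

\subsection{The Kronecker function}

Put $\varpi=2\pi i\tau$ and
$$\Theta(y)=(e^{y/2}-e^{-y/2})\prod_{k\ge1}\frac{(1-q^ke^y)(1-q^ke^{-y})}{(1-q^k)^2},\qquad K(y,s)=\frac{\Theta(y+s)}{\Theta(y)\Theta(s)}.$$
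Then $K(y,s)=K(s,y)=-K(-y,-s)$, and
\begin{equation}\label{shift}
\Theta(s-\varpi)=-q^{-1/2}e^s\,\Theta(s),\qquad K(y,s-\varpi)=e^yK(y,s).
\end{equation}
For $\chi=(\alpha,\lambda)\neq1$ set $P_\chi(y;s)=e^{\alpha y}K(y,s+\log\lambda+\alpha\varpi)$. For $\chi=1$ set $P_1(y;s)=P(y;s)=K(y,s)-1/s$. Kronecker's formula \cite{We} says that, for $0<\re y<2\pi\im\tau$,
\begin{equation}\label{kron}
\sum_{k\in\alpha+\Z}\frac{e^{-ky}}{1-\lambda^{-1}q^ke^{-s}}=P_\chi(y;s)+\frac{\delta_{\chi,1}}{s}.
\end{equation}
Define $E^\chi_m(y)=\partial_s^{m-1}P_\chi(y;s)|_{s=0}$ for $m\ge1$, and $E_m=E_m^1$. Thus $E_1=\Theta'/\Theta$. Each $E_1^\chi$ has a simple pole with residue $1$ at $y=0$, and $E^\chi_m$ is regular there for $m\ge2$.

By (\ref{kron}), $E_m^\chi$ is a power series in $q^{1/2}$ whose coefficients are rational in $e^{y/2}$. This series converges locally uniformly for $|\re y|<2\pi\im\tau$, $y\notin2\pi i\Z$.

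We assign {\em weight} $m+j$ to $\partial_y^jE_m^\chi$, and also to the coefficient of $y^j$ in the Laurent expansion of $E^\chi_m$ at $0$. For $\chi=1$ these are quasi--Jacobi forms of index zero and quasimodular forms, respectively, of that weight.

\subsection{The recursion formula}

Fix a cluster $\bb$ and neutral clusters $\bc^1,\dots,\bc^n$. Braces $\{\cdots\}$ denote the average of a product over all orderings of its factors. Put
$$\Psi(\bb\,|\,\bc^1,\dots,\bc^n)=\langle X(\bb)\{o(\bc^1)\cdots o(\bc^n)\}\rangle .$$
In this subsection traces are formal $q$--series whose coefficients are rational in the exponentials of the half--positions.

Let $\eps_i$ be commuting variables with $\eps_i^2=0$, and write $\eps_S=\prod_{i\in S}\eps_i$. Put $D_i=\bc^i[0]$, $D=\sum\eps_iD_i$ and $O=\sum\eps_io(\bc^i)$. Let $(H,\sigma)$ be one of the pairs
\begin{equation}\label{pairs}
(e^O,\ e^D),\qquad \Big(\prod_i(1+\eps_io(\bc^i)),\ \prod_i(1+\eps_iD_i)\Big),
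\end{equation}
with the products in increasing order of $i$. Since $\eps_i^2=0$, no $\bc^i$ is ever used twice, so clusters that occur together still have disjoint variables. Lemma \ref{comm} gives $H\ba_k=(\sigma\ba)_kH$. For $\ba$ of twist $\chi=(\alpha,\lambda)$ define, linearly in $\ba$,
$$\Phi_\ba(z)=\langle X(\ba+z,\bb)H\rangle,\quad \Phi_k^+(\ba)=\langle \ba_kX(\bb)H\rangle,\quad \Phi_k^-(\ba)=(-1)^{|\ba||\bb|}\langle X(\bb)\ba_kH\rangle.$$
In each order of $q$, the series $\sum_k\Phi^\pm_k(\ba)e^{-kz}$ is the expansion of $\Phi_\ba(z)$ for $\pm\re z\gg0$. We have
\begin{equation}\label{cyc}
\Phi^+_k(\ba)=\lambda q^{-k}\,\Phi_k^-(\sigma\ba),\qquad
\Phi^+_k(\ba)-\Phi^-_k(\ba)=\sum_{w_0}\Res_{w=w_0}e^{kw}\Phi_\ba(w).
\end{equation}
The first identity follows from cyclicity of the supertrace and $Hgq^{L(0)}\ba_k=\lambda q^{-k}(\sigma\ba)_kHgq^{L(0)}$. The second is Lemma \ref{comm}.

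\begin{theorem}\label{rec}
Let $H=e^O$ and $\beta(s)=(1-e^{-s})/s$.
\begin{itemize}
\item[(a)] We have
$$\Phi_\ba(z)=\delta_{\chi,1}\Phi_0^+(\beta(D)\ba)+\sum_{w_0}\Res_{w=w_0}\Phi_{P_\chi(z-w;D)\ba}(w),$$
where $w_0$ runs over the gluing points of $\bb$ with the clusters in the $D^m\ba$.
\item[(b)] If $\chi=1$, then for every $z$
$$\Phi_0^+(\beta(D)\ba)=\sum\Res_w\Phi_{P(w-z;-D)\ba}(w),$$
where the sum is over all poles in $\C/2\pi i\Z$, including $w=z$.
\item[(c)] If $\ba$ is neutral, then for every $z$, with the sum of residues as in (b),
\begin{multline}\label{recsym}
\Psi(\bb\,|\,\ba,\bc^1,\dots,\bc^n)=\sum_{S\subset\{1,\dots,n\}}(-1)^{|S|}\sum\Res_w E_{|S|+1}(w-z)\\
\times\Psi\Big(\big\{{\textstyle\prod_{i\in S}}D_i\big\}\ba+w,\ \bb\ \Big|\ \bc^i,\ i\notin S\Big).
\end{multline}
\end{itemize}
\end{theorem}
\pf Eliminating $\Phi^-_k$ from (\ref{cyc}) gives
\begin{equation}\label{elim}
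\Phi_k^+\big((1-\lambda^{-1}q^ke^{-D})\ba\big)=\sum_{w_0}\Res_{w=w_0}e^{kw}\Phi_\ba(w).
\end{equation}
Since $D$ is nilpotent, the operator on the left is invertible unless $k=0$ and $\lambda=1$. Solve for $\Phi^+_k(\ba)$, multiply by $e^{-kz}$ and sum over $k$. In each order of $q$ the only infinite sums are geometric series, which converge for $\re z\gg0$. For $\chi\ne1$, formula (\ref{kron}) now gives (a).

For $\chi=1$, the terms $k\ne0$ of (\ref{kron}) add up to $P(y;s)+\phi(s)$, where $\phi(s)=1/s-1/(1-e^{-s})$ is regular at $0$. By (\ref{elim}) with $k=0$, the contribution of $\phi$ is
$$\Phi^+_0\big((1-e^{-D})\phi(D)\ba\big)=\Phi_0^+\big((\beta(D)-1)\ba\big).$$
Adding the term $\Phi_0^+(\ba)$ for $k=0$ completes the proof of (a).

We have $-P(z-w;D)=P(w-z;-D)$, and this kernel has residue $1$ at $w=z$. So (a) implies (b) for generic $z$. In each order of $q$, the sum of all residues is a difference of two integrals over distant circles. It is therefore holomorphic in $z$, and (b) holds for all $z$.

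For neutral $\ba$, the first identity in (\ref{cyc}) and the formula for the derivative of the exponential give
$$\Phi_0^+(\beta(D)\ba)=\Big\langle X(\bb)\,\frac{e^{{\rm ad}\,O}-1}{{\rm ad}\,O}\big(o(\ba)\big)\,e^O\Big\rangle=\frac{d}{d\eps}\Big|_{\eps=0}\langle X(\bb)e^{O+\eps o(\ba)}\rangle .$$
Hence (c) is the coefficient of $\eps_1\cdots\eps_n$ in (b). \epf

\section{$q$--traces for an arbitrary vertex operator superalgebra}

\subsection{Reduction to $1$--point functions}

For $w\in V$ let $Z(w)=\langle X(w,0)\rangle$ be its $1$--point function. Consider a system $(\bb\,|\,\bc^1,\dots,\bc^n)$ as above, of total weight $W$. A nonzero linear form $\ell$ is {\em admissible} if it is a sum of differences of positions, with at most one difference taken from each cluster of the system.

Let $\mathcal J_k$ be the span of the products, of total weight $k$, of functions $\partial^jE_m^\chi(\ell)$ with $\ell$ admissible and of Laurent coefficients of the $E^\chi_m$ at $0$. Here $\chi$ runs over the group generated by the twists of the entries.

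\begin{theorem}\label{red}
There are finitely many homogeneous $w_\nu\in V$ and $f_\nu\in\mathcal J_{W-\wt w_\nu}$, independent of $M$, such that
\begin{equation}\label{finite}
\Psi(\bb\,|\,\bc^1,\dots,\bc^n)=\sum_\nu f_\nu\,Z(w_\nu).
\end{equation}
The same holds for the ordered trace $\langle X(\bb)o(\bc^1)\cdots o(\bc^n)\rangle$, with $f_\nu\in\sum_{k\le W-\wt w_\nu}\mathcal J_k$.
\end{theorem}
\pf We use induction on the total number $N$ of entries. For $N=1$ the trace is a $1$--point function. By (G2), gluing two clusters of a system creates no new admissible forms.

Suppose $n\ge1$. Apply (\ref{recsym}) with $\ba=\bc^n$ and $z=y_{r_0}-y_{p_0}$, where $y_{r_0}$ is a position of $\bb$ and $y_{p_0}$ is a position of $\ba$. Let $\ba^S$ be a cluster occurring in $\{\prod_{i\in S}D_i\}\ba$. By (G2), $y_{p_0}$ is a position of $\ba^S$. Hence every pole of the integrand, including $w=z$, is a gluing point $w_0=y_r-y_p$ of $\ba^S$ and $\bb$. The form
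$$\ell=w_0-z=(y_r-y_{r_0})+(y_{p_0}-y_p)$$
is zero or admissible. In both cases the coefficient of $\xi^j$ in $E_{|S|+1}(\ell+\xi)$ lies in $\mathcal J_{|S|+1+j}$. In the residue it multiplies the coefficient of $\xi^{-j-1}$ in the trace. By (G1), the latter is a combination of functions $\Psi$ of systems with fewer than $N$ entries and total weight $W-|S|-j-1$. Only finitely many $j$ contribute, and the induction hypothesis applies.

Suppose $n=0$ and $N\ge2$. Write $\bb=(a,y_1;\bb')$ and apply Theorem \ref{rec}(a) to $(a,0)$ and $\bb'$, with $D=0$ and $z=y_1$. The kernel $E_1^\chi$ is then expanded at the admissible forms $y_1-y_r$. If $\chi=1$ there is also the term $\Phi_0^+$, which we evaluate by Theorem \ref{rec}(b) with $z$ a position of $\bb'$. All residues are treated as in the previous paragraph.

Finally, $[o(\bc),o(\bc')]=o(\bc[0]\bc')$. So an ordered product differs from the symmetrized one by ordered products with $n-1$ factors and total weight one less. Induction on $n$ gives the last statement. \epf

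\subsection{Convergence, poles and $q$--difference equations}

We now assume:
\begin{itemize}
\item[(C)] the series $Z(w)$ converges for all $w\in V$ and all $\tau$ in the upper half--plane $\mathbb H$.
\end{itemize}
This holds for $C_2$--cofinite vertex operator algebras with $g=1$ \cite{Zh,DLM}, and for the Fock spaces of Sections 4 and 5. The {\em width} of a cluster is the maximum of $\re(y_p-y_r)$ over its positions. Let $\Omega$ be the set of $(y,\tau)$ for which the widths of the clusters of the system add up to less than $2\pi\im\tau$, and no difference $y_p-y_r$, $p\neq r$, within a cluster lies in $2\pi i\Z$.

\begin{theorem}\label{ana}
Assume {\rm (C)}.
\begin{itemize}
\item[(a)] The symmetrized and the ordered traces converge locally uniformly on $\Omega$. They extend meromorphically to all $y$ and all $\tau\in\mathbb H$. Their poles lie on $y_p-y_r\in\Lambda$, with $p\ne r$ in one cluster, and on $\ell\in\Lambda\setminus2\pi i\Z$, with $\ell$ admissible.
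\item[(b)] For both pairs in (\ref{pairs}), $\Phi_\ba(z-\varpi)=\lambda\,\Phi_{\sigma\ba}(z)$ as meromorphic functions.
\end{itemize}
\end{theorem}
\pf (a) The right side of (\ref{finite}) is meromorphic, with poles only on $\ell\in\Lambda$. On $\Omega$ we have $|\re\ell|<2\pi\im\tau$ for every admissible $\ell$. Hence the $q$--series converges locally uniformly on $\Omega$ away from the hyperplanes $\ell\in2\pi i\Z$.

By (V1), each term of the $q$--series is holomorphic on all of $\Omega$. Through any point of $\Omega$ there is a small disc whose boundary avoids these hyperplanes, and the same is true of nearby parallel discs. By the maximum principle the series converges locally uniformly on $\Omega$.

Now consider a hypersurface $\{\ell=2\pi ik\}\times\mathbb H$ which is not of the form $y_p-y_r=2\pi ik'$. It is irreducible, and it meets $\Omega$ because $\im\tau$ may be large. So it is not a component of the polar divisor.

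(b) Fix $\tau$, and take all positions generic and close to $0$. By (a), the $q$--series for $\Phi_\ba$ and $\Phi_{\sigma\ba}$ converge uniformly on the lines $\re z=\pm\pi\im\tau$. These lines lie to the right and to the left, respectively, of the poles of all $q$--coefficients. Computing Fourier coefficients term by term, we get
$$\Phi_\ba(z)=\sum_k\Phi_k^+(\ba)e^{-kz}\quad(\re z=\pi\im\tau),\qquad \Phi_{\sigma\ba}(z)=\sum_k\Phi_k^-(\sigma\ba)e^{-kz}\quad(\re z=-\pi\im\tau).$$
Translation by $-\varpi$ maps the second line to the first. There (b) is the first identity in (\ref{cyc}), and it follows everywhere by analytic continuation. \epf

\subsection{Modular transformations}

Let $M^1,\dots,M^r$ be modules satisfying (C). In this subsection $\langle\cdot\rangle$, $Z$ and $\Psi$ denote column vectors of traces over these modules. For $\gamma\in SL(2,\Z)$ with lower row $(c,d)$ put
$$J=c\tau+d,\qquad \kappa=\frac{c}{2\pi i\,(c\tau+d)}.$$
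We assume:
\begin{itemize}
\item[(M)] there are a subgroup $\Gamma\subset SL(2,\Z)$ of finite index and a representation $\rho:\Gamma\to GL_r(\C)$ such that $Z(w)(\gamma\tau)=J^{\wt w}\rho(\gamma)Z(w)(\tau)$ for all $\gamma\in\Gamma$ and all neutral $w$.
\end{itemize}
By Zhu's theorem \cite{Zh,DLM}, (M) holds with $\Gamma=SL(2,\Z)$ if $V$ is a rational $C_2$--cofinite vertex operator algebra, $g=1$, and the $M^i$ are its irreducible modules.

Define a combination of neutral clusters $C_\kappa$ and an operator $U_\kappa$ on clusters by
\begin{equation}\label{flow}
\partial_\kappa C_\kappa=\tfrac12\,C_\kappa[1]C_\kappa,\quad C_0=\sum_i\eps_i\bc^i,\qquad \partial_\kappa U_\kappa=C_\kappa[1]\,U_\kappa,\quad U_0=1 .
\end{equation}
Both are polynomial in $\kappa$, because the $\eps_i$ are nilpotent.

\begin{theorem}\label{mod}
Assume {\rm (M)}, and let $\bb,\bc^1,\dots,\bc^n$ be neutral. For $\gamma\in\Gamma$,
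\begin{equation}\label{law}
\Psi(\bb\,|\,\bc^1,\dots,\bc^n)\Big(\frac yJ,\gamma\tau\Big)=J^W\rho(\gamma)\,{\rm Coeff}_{\eps_1\cdots\eps_n}\big\langle X(U_\kappa\bb)\,e^{o(C_\kappa)}\big\rangle(y,\tau).
\end{equation}
\end{theorem}
\pf {\em Step 1. All clusters are single vectors at position $0$.} In this case the statement is a form of the anomaly equation of \cite{OP} and of the law in \cite{ASSW}. We derive it from Theorem \ref{rec}.

Let $V^0$ be the subalgebra spanned by the neutral vectors. For $b\in V^0$ consider the formal power series in $C\in V^0$
$$\psi_C(b)=\sum_{n\ge0}\frac1{n!}\Psi(b\,|\,C,\dots,C)=\langle o(b)e^{o(C)}\rangle .$$
Let $\delta_a$ be the derivative with respect to $C$ in the direction $a$. Define $\psi^\gamma$ in the same way from the multilinear functions $J^{-W}\rho(\gamma)^{-1}\Psi(\gamma\tau)$. By (M), $\psi^\gamma_0=\psi_0$.

The transformation law $\Theta(y/J,\gamma\tau)=J^{-1}e^{\kappa y^2/2}\Theta(y,\tau)$ gives
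$$P(w/J;s/J)|_{\gamma\tau}=J\,P^\kappa(w;s),\qquad P^\kappa(w;s):=e^{\kappa ws}K(w,s)-1/s .$$
So the coefficient of $w^ks^m$ in $P$ at $\gamma\tau$ is $J^{k+m+1}$ times that of $P^\kappa$ at $\tau$. In (\ref{recsym}) with $z=0$, this coefficient multiplies a term whose total weight is lowered by $k+m+1$. Therefore $\psi=\psi^\gamma$ satisfies
\begin{equation}\label{Rk}
(\delta_a\psi_C)(b)=\Res_w\psi_C\big(Y[x,w]b\big),\qquad x=P^\kappa(w;-C[0])a .
\end{equation}

Fix $\tau$. By (\ref{Rk}) and induction on the degree, each term of $\psi^\gamma$ is the value at $\kappa$ of a polynomial that does not depend on $\gamma$. As $\gamma$ runs over $\Gamma$, $\kappa$ takes infinitely many values. Thus these polynomials are unique and define a series $\psi^\kappa$ which satisfies (\ref{Rk}) identically in $\kappa$. Taking $\gamma=1$ shows that $\psi^0$ is the original $\psi$. Since $o(L[-1]a)=0$, we also have $\delta_{L[-1]a}\psi^\kappa=0$.

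We claim that
\begin{equation}\label{anom}
\partial_\kappa\psi^\kappa_C(b)=\psi_C^\kappa(C[1]b)+(\delta_Q\psi^\kappa_C)(b),\qquad Q=\tfrac12C[1]C .
\end{equation}
In degree $0$ both sides vanish. Assume (\ref{anom}) in degrees $\le n$, and write $\psi=\psi^\kappa_C$. We use three identities:
$$\partial_\kappa x=w(a-C[0]x),\qquad [C[1],Y[x,w]]=Y[(C[1]+wC[0])x,w],\qquad Q[0]=[C[1],C[0]].$$
The first follows from $\partial_\kappa P^\kappa=w(1+sP^\kappa)$, and the second is the commutator formula. The third follows from the two cases $[C[0],C[1]]=(C[0]C)[1]$ and $[C[1],C[0]]=(C[0]C)[1]+(C[1]C)[0]$ of that formula.

Differentiate (\ref{Rk}) in $\kappa$ and use the induction hypothesis. The terms with $wC[0]x$ cancel, and in degrees $\le n$ we get
$$\partial_\kappa(\delta_a\psi)(b)=\psi(a[1]b)+(\delta_a\psi)(C[1]b)+\Res_w\Big(\psi(Y[C[1]x,w]b)+(\delta_Q\psi)(Y[x,w]b)\Big).$$
By the third identity, $\delta_Qx=C[1]x-P^\kappa(w;-C[0])C[1]a$. Applying $\delta_Q$ to (\ref{Rk}), we find that the last residue equals
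$$(\delta_Q\delta_a\psi)(b)+(\delta_{C[1]a}\psi)(b).$$
By skew--symmetry, $\delta_aQ=\frac12(a[1]C+C[1]a)\equiv C[1]a$ modulo $L[-1]V^0$. Hence the two sides of (\ref{anom}) have the same derivative $\delta_a$ in degrees $\le n$, for every $a$. This proves (\ref{anom}) in degree $n+1$.

By (\ref{flow}) and (\ref{anom}), $\psi^{\kappa-\theta}_{C_\theta}(U_\theta b)$ does not depend on $\theta$. Comparing $\theta=0$ with $\theta=\kappa$ gives (\ref{law}).

{\em Step 2. General clusters.} Let $\ba=(a_1,y_1;\dots;a_k,y_k)$. The component of $L[0]$--weight $r$ of $Y[a_1,y_1]\cdots Y[a_k,y_k]{\bf 1}$ is the expansion of a $V$--valued rational function $\tilde\ba_r$, homogeneous of degree $r-\wt\ba$. Put $\tilde\ba=\sum_r\tilde\ba_r$. By repeated use of (V2), $\sum_rX(\tilde\ba_r,0)$ is the expansion of $X(\ba)$ at $y=0$ into homogeneous rational functions.

Each component of $(\ba+w,\bb)^\sim$ is rational in $w$. By associativity in $(V,Y[\ ,\ ])$, its expansions at the finite poles are given by (\ref{glue}), and its expansion at $w=\infty$ is the corresponding component of $Y[\tilde\ba,w]\tilde\bb$. The residue theorem gives
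\begin{equation}\label{tilde}
(\ba[1]\bb)^\sim=\tilde\ba[1]\tilde\bb .
\end{equation}

By Theorem \ref{ana}(a), both sides of (\ref{law}) become holomorphic near $y=0$ after multiplication by a product of linear forms. Their Taylor coefficients can then be computed term by term in $q$. So it suffices to compare the homogeneous expansions of the two sides. These are obtained by replacing each cluster $\ba$ by $\tilde\ba$, and each degree contains finitely many terms. Since $\tilde\ba_r(y/J)=J^{\wt\ba-r}\tilde\ba_r(y)$, and because of (\ref{tilde}), the comparison is Step 1 for the neutral vectors $\tilde\bb_{r_0},\tilde\bc^1_{r_1},\dots,\tilde\bc^n_{r_n}$. \epf

\begin{corollary}\label{gge}
Assume {\rm (M)}. Let $a$ be a neutral vector, and let $\bb=(b_1,z_1;\dots;b_k,z_k)$ be neutral. Define $C_\kappa$ by (\ref{flow}) with $C_0=\mu a$, and $U^z$ by $\partial_\kappa U^z=(C_\kappa[1]+zC_\kappa[0])U^z$, $U^z|_{\kappa=0}=1$. Then, as power series in $\mu$,
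\begin{multline*}
\big\langle X(b_1,z_1/J;\dots;b_k,z_k/J)\,e^{\mu J^{-\wt a}o(a)}\big\rangle(\gamma\tau)\\
=J^{\wt\bb}\rho(\gamma)\,\big\langle X(U^{z_1}b_1,z_1;\dots;U^{z_k}b_k,z_k)\,e^{o(C_\kappa)}\big\rangle(\tau).
\end{multline*}
\end{corollary}
\pf Take all $\bc^i=(a,0)$ and $\mu=\sum\eps_i$. By (\ref{glue}), $C_\kappa[1]$ acts on $\bb$ as the sum over $p$ of the operators $C_\kappa[1]+z_pC_\kappa[0]$ on the $p$-th entry. \epf

\subsection{The $n$--point functions}

Let $u_i,v_i$ be homogeneous vectors such that $\bc^i=(u_i,y_i;v_i,0)$ is neutral. For a vertex operator algebra and $g=1$, neutrality is automatic. For $|t_i|>1$, the operator $o(\bc^i)$ is the $i$-th factor in (\ref{G}). Put $W=\sum_i(\wt u_i+\wt v_i)$ and
$$G=\langle o(\bc^1)\cdots o(\bc^n)\rangle,\qquad G^{\rm sym}=\langle\{o(\bc^1)\cdots o(\bc^n)\}\rangle .$$
The admissible forms are now the sums $\delta\cdot y$ with $0\ne\delta\in\{0,\pm1\}^n$.

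\begin{theorem}\label{main}
\begin{itemize}
\item[(a)] $G$ is a finite sum $\sum f_\nu Z(w_\nu)$, with $f_\nu\in\sum_{k\le W-\wt w_\nu}\mathcal J_k$ and $w_\nu$ independent of $M$. The same holds for $G^{\rm sym}$, with $f_\nu\in\mathcal J_{W-\wt w_\nu}$. These sums are computed by Theorem \ref{rec}.
\item[(b)] Assume {\rm (C)}. Then $G$ converges for $\sum_i|\re y_i|<2\pi\im\tau$, $y_i\notin2\pi i\Z$, and extends meromorphically to $\C^n\times\mathbb H$. Its poles lie on $y_i\in\Lambda$ and on $\delta\cdot y\in\Lambda\setminus2\pi i\Z$.
\item[(c)] Assume {\rm (C)}, and let $gu_1=\lambda u_1$. Then
$$G(y_1-\varpi,y_2,\dots,y_n)=\lambda\sum_{S\subset\{2,\dots,n\}}\Big\langle X\big(D_S(u_1,y_1);\,v_1,0\big)\prod_{i\ge2,\ i\notin S}o(\bc^i)\Big\rangle ,$$
where $D_S=\prod_{i\in S}\bc^i[0]$ and both products are in increasing order of $i$.
\item[(d)] Assume {\rm (M)}. Define $C_\kappa,U_\kappa$ by (\ref{flow}) with $C_0=\sum_{i\ge2}\eps_i\bc^i$. Then for $\gamma\in\Gamma$
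$$G^{\rm sym}(y/J,\gamma\tau)=J^W\rho(\gamma)\,{\rm Coeff}_{\eps_2\cdots\eps_n}\big\langle X(U_\kappa\bc^1)\,e^{o(C_\kappa)}\big\rangle(y,\tau).$$
\end{itemize}
\end{theorem}
\pf The trace sees only the part of degree zero of an operator, so $G=\langle X(\bc^1)o(\bc^2)\cdots o(\bc^n)\rangle$. By cyclicity, $G^{\rm sym}=\Psi(\bc^1\,|\,\bc^2,\dots,\bc^n)$. Parts (a), (b) and (d) are therefore cases of Theorems \ref{red}, \ref{ana}(a) and \ref{mod}. Part (c) is the coefficient of $\eps_2\cdots\eps_n$ in Theorem \ref{ana}(b), for the second pair in (\ref{pairs}), $\ba=(u_1,y_1)$ and $\bb=(v_1,0)$. \epf

The equations in the other variables follow from (c) by cyclicity. The operator $\bc^i[0]$ acts on a cluster by the Leibniz rule, and on one entry by
\begin{multline}\label{explicit}
\bc^i[0](u,y)=\sum_{j\ge0}\frac1{j!}\Big(\big(L[-1]^ju_i,\,y+y_i;\ v_i[j]u,\,y\big)\\
+(-1)^{|u_i|}\big(L[-1]^jv_i,\,y-y_i;\ u_i[j]u,\,y\big)\Big).
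\end{multline}
For free fields, $v_i[j]u$ and $u_i[j]u$ are multiples of the vacuum. This is why two entries suffice in \cite{Mi}.

\section{$q$--traces for free fermions}

Write $y_B=\sum_{i\in B}y_i$ and $t_B=e^{y_B}$ for $B\subset\{1,\dots,n\}$, and $T=t_1\cdots t_n$.

\subsection{Charged fermions}

Let $V=M$ be the Fock space of two charged fermions, and let $u_i=\psi$, $v_i=\psi^*$. Let $g$ act on the charge $m$ subspace by $(-\zeta)^m$, where $|\zeta|=1$. Then $\lambda=-\zeta$. Omitting vacuum entries, (\ref{explicit}) reads $\bc^i[0](\psi,y)=(\psi,y+y_i)$.

By \cite[Section 3]{Mi}, $G=\eta(q)^{-1}F\sum_mq^{m^2/2}(\zeta T)^m$, where $F$ is the Bloch--Okounkov function. Theorem \ref{main}(c) becomes
$$q^{-1/2}\,T\,F(t_1/q,t_2,\dots,t_n)=-\sum_{S\subset\{2,\dots,n\}}F\big(t_1t_S,\ (t_i)_{i\ge2,\,i\notin S}\big).$$
This is the equation of \cite[Theorem 3.2(a)]{Mi}, read as an identity of meromorphic functions.

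\subsection{Majorana fermion case}

We record two expansions. Let $\Li_k(x)=\sum_{m\ge1}x^m/m^k$. For $|x|<1$, Taylor's formula gives
\begin{equation}\label{li}
-\log\big(1-xe^{\sum\eps_if_i}\big)=-\log(1-x)+\sum_{B\ne\emptyset}\eps_B\,\Li_{1-|B|}(x)\prod_{i\in B}f_i .
\end{equation}
For $\chi=(\frac12,\lambda)$ and $t=e^y$, formula (\ref{kron}) gives
\begin{equation}\label{Eli}
E_m^\chi(y)=\frac{\delta_{m,1}}{t^{1/2}-t^{-1/2}}-\sum_{r}\Big(t^r\Li_{1-m}(\lambda q^r)+(-1)^mt^{-r}\Li_{1-m}(\lambda^{-1}q^r)\Big).
\end{equation}
Here and below $r$ runs over $\frac12+\Z_{\ge0}$, and $\pi$ runs over the set partitions of $\{1,\dots,n\}$.

Let $V=M$ be the Fock space of one fermion $\varphi$, let $g$ be the parity involution, and let $u_i=v_i=\varphi$. The formula below is a routine cumulant expansion. We need it for its second part.

\begin{proposition}\label{maj}
With $\chi=(\frac12,-1)$,
$$\frac{G}{\langle1\rangle}=\sum_\pi\prod_{B\in\pi}\ \frac12\sum_{\delta\in\{\pm1\}^B}\Big(\prod_{i\in B}\delta_i\Big)E^\chi_{|B|}(\delta\cdot y).$$
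This function has a pole along every hyperplane listed in Theorem \ref{main}(b).
\end{proposition}
\pf On $\varphi_{-r_1}\cdots\varphi_{-r_k}{\bf 1}$ the operator $o(\bc^i)$ has eigenvalue $(t_i^{1/2}-t_i^{-1/2})^{-1}+\sum_a(t_i^{r_a}-t_i^{-r_a})$. Hence
$$\langle e^O\rangle=q^{-1/48}\exp\Big(\sum_i\frac{\eps_i}{t_i^{1/2}-t_i^{-1/2}}\Big)\prod_r\Big(1+q^re^{\sum\eps_i(t_i^r-t_i^{-r})}\Big).$$
By (\ref{li}) and (\ref{Eli}), the coefficient of $\eps_B$ in its logarithm is the factor attached to $B$ in the statement. Exponentiating gives the formula.

By (\ref{shift}), $E_j^\chi$ has residue $\pm m^{j-1}$ at $m\varpi+2\pi ik$. This is nonzero if $m\ne0$ or $j=1$. Let $\delta$ have support $B$. Only partitions with the block $B$ contribute to the pole along $\delta\cdot y=m\varpi+2\pi ik$. The terms $\delta$ and $-\delta$ are equal, since $E_j^\chi(-y)=(-1)^jE_j^\chi(y)$. So the residue is $\pm m^{|B|-1}$ times the function $G/\langle1\rangle$ in the remaining variables. That function is nonzero: it is $1$ if no variable remains, and otherwise its leading $q$--coefficient is $\prod(t_i^{1/2}-t_i^{-1/2})^{-1}$. \epf

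Thus the polar set in Theorem \ref{main}(b) cannot be reduced, and the bound on $\sum|\re y_i|$ cannot be raised. The sets given in \cite{Mi} also contain hyperplanes $\delta\cdot y\in2\pi i\Z$ with two or more nonzero $\delta_i$. These are never poles.

\section{$q$--traces at level $-1$; bosonic case}

Let $\mathcal F^{-1}=\C[\gamma^+_{-r},\gamma^-_{-r}]$ be the Fock space of a pair of bosonic ghosts of weight $\frac12$. As in \cite{CTW}, let $\mathsf A(t)=-\sum_{k\in\frac12+\Z}t^k\gamma^+_{-k}\gamma^-_k$. Up to sign, this is the zero mode of a cluster with two entries. On the monomial $\gamma^+_{-r_1}\cdots\gamma^+_{-r_a}\gamma^-_{-s_1}\cdots\gamma^-_{-s_b}$ it has eigenvalue
$$\sum_it^{r_i}-\sum_jt^{-s_j}-\frac1{t^{1/2}-t^{-1/2}} .$$
Let $\mathcal F^{-1}_m$ be spanned by the monomials with $a-b=m$; the charge in \cite{CTW} has the opposite sign. The $n$--point function of level $-1$ is
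$$\mathfrak A_m=\tr|_{\mathcal F^{-1}_m}\,\mathsf A(t_1)\cdots\mathsf A(t_n)\,q^{L(0)}.$$
Put $(q)_\infty=\prod_{k\ge1}(1-q^k)$ and $y_\emptyset=0$, and define
$$N_{\{i\}}(\nu)=\nu-E_1(y_i),\qquad N_B(\nu)=-\sum_{S\subset B}(-1)^{|B\setminus S|}E_{|B|}(y_S)\quad\mbox{for }|B|\ge2 .$$

\begin{theorem}\label{neg}
For all $n\ge0$ and $m\in\Z$,
$$\mathfrak A_m=\frac1{(q)_\infty^2}\sum_{k\ge0}(-1)^kq^{\frac{k(k+1)}2+m(k+\frac12)}\,T^{k+\frac12}\sum_\pi\prod_{B\in\pi}N_B\big(k+m+\tfrac12\big).$$
The right side gives the meromorphic continuation of $\mathfrak A_m$ to $y\in\C^n$.
\end{theorem}
\pf Take the $y_i$ small and generic, and let $|\zeta|=1$. Put $f(r)=\sum\eps_it_i^r$. Then $\sum_m\zeta^m\mathfrak A_m$ is the coefficient of $\eps_1\cdots\eps_n$ in the absolutely convergent product
$$\exp\Big(-\sum_i\frac{\eps_i}{t_i^{1/2}-t_i^{-1/2}}\Big)\prod_r\frac1{(1-\zeta q^re^{f(r)})(1-\zeta^{-1}q^re^{-f(-r)})}.$$
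By (\ref{li}) and (\ref{Eli}), the coefficient of $\eps_B$ in its logarithm is $-E_{|B|}^{(1/2,\zeta)}(y_B)$. Put $s=\log\zeta+\varpi/2$. At $\eps=0$ the product equals $-e^{-s/2}/((q)_\infty^2\Theta(s))$. Therefore
\begin{equation}\label{gen}
\sum_m\zeta^m\mathfrak A_m=-\frac{T^{1/2}e^{-s/2}}{(q)^2_\infty}\,R(s),
\end{equation}
where
$$R(s)={\rm Coeff}_{\eps_1\cdots\eps_n}\frac1{\Theta(s)}\exp\Big(-\sum_{B\neq\emptyset}\eps_B\,\partial_s^{|B|-1}K(y_B,s)\Big).$$
The function $R$ has poles only on $\Lambda$, and (\ref{shift}) gives
$$R(s-k\varpi)=(-1)^kq^{k^2/2}e^{-ks}T^kR(s).$$

We extract Fourier coefficients by shifting the contour, as is usual for Jacobi forms of negative index (cf.\ \cite{BCR}). The coefficient $\mathfrak A_m$ is the mean of $\zeta^{-m}=q^{m/2}e^{-ms}$ times (\ref{gen}) over the circle $\re s=-\pi\im\tau$ in $\C/2\pi i\Z$. Move this circle to the right by $-k\varpi$. Because of the factor $q^{k^2/2}$, the integral tends to $0$ as $k\to\infty$. So $\mathfrak A_m$ is minus the sum of the residues at $s=-k\varpi$, $k\ge0$:
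$$\mathfrak A_m=\frac1{(q)_\infty^2}\sum_{k\ge0}(-1)^kq^{\frac{k(k+1)}2+m(k+\frac12)}T^{k+\frac12}\Res_{s=0}e^{-(k+m+\frac12)s}R(s).$$

It remains to compute $\Res_{s=0}e^{-\nu s}R(s)$. Write $K=1/s+P$ and $\eps=\sum\eps_i$. Since $\eps^j/j!=\sum_{|B|=j}\eps_B$, we have
$$\sum_{B\ne\emptyset}\eps_B\,\partial_s^{|B|-1}\frac1s=\log\Big(1+\frac\eps s\Big).$$
Thus $e^{-\nu s}R(s)$ is the coefficient of $\eps_1\cdots\eps_n$ in $e^{h(s)}/(s+\eps)$, where
$$h(s)=-\nu s-\log\frac{\Theta(s)}s-\sum_{S\ne\emptyset}\eps_S\,\partial_s^{|S|-1}P(y_S;s)$$
is regular at $s=0$. The residue of $e^{h(s)}/(s+\eps)$ is $e^{h(-\eps)}$.

We have $P(y;s)=1/y+\partial_s\log(\Theta(s)/s)+O(y)$. So the $j$-th derivative of $\log(\Theta(s)/s)$ at $0$ is $E_j(0)$ for $j\ge2$, and it vanishes for $j\le1$. Taylor's formula now gives $h(-\eps)=\sum_{B\ne\emptyset}\eps_BN_B(\nu)$. The coefficient of $\eps_1\cdots\eps_n$ in $e^{h(-\eps)}$ is $\sum_\pi\prod_BN_B(\nu)$, as required. The sum over $k$ converges locally uniformly away from the poles of the $N_B$, which gives the continuation. \epf

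For $n=0$ this is the $q$--dimension formula of \cite{CTW}. For $n=1$ it reads
$$\mathfrak A_m(t)=\frac1{(q)_\infty^2}\sum_{k\ge0}(-1)^kq^{\frac{k(k+1)}2+m(k+\frac12)}t^{k+\frac12}\Big(k+m+\frac12-\frac{\Theta'(y)}{\Theta(y)}\Big).$$
In general $\mathfrak A_m$ is a combination of one partial theta function of $T$ and its first $n$ derivatives, with coefficients that are polynomials in the $E_j(y_S)$.

\section{Conclusion and future work}

\begin{itemize}
\item[(a)] The reduction to $1$--point functions uses no finiteness property of $V$ beyond its grading. The analytic and modular properties of the $n$--point functions are inherited from those of the $1$--point functions, through (C) and (M).
\item[(b)] We have not treated the extension to intertwining operators proposed in \cite{Mi}. There the matrix coefficients have branch points, and Lemma \ref{comm} no longer applies.
\end{itemize}

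\begin{thebibliography}{ASSW}
\bibitem[AK]{AK} D. Addabbo and C. A. Keller, Modularity of vertex operator algebra correlators with zero modes, arXiv:2411.08008.
\bibitem[ASSW]{ASSW} S. K. Ashok, T. Sengupta, A. Sudhakar and G. M. T. Watts, Universal modular properties of generalized Gibbs ensembles and chiral deformations, arXiv:2603.28244.
\bibitem[BO]{BO} S. Bloch and A. Okounkov, The character of the infinite wedge representation, {\em Adv. Math.} {\bf 149} (2000), 1--60.
\bibitem[BCR]{BCR} K. Bringmann, T. Creutzig and L. Rolen, Negative index Jacobi forms and quantum modular forms, {\em Res. Math. Sci.} {\bf 1} (2014).
\bibitem[BM]{BM} K. Bringmann and A. Milas, On the Fourier expansion of Bloch--Okounkov $n$--point function, arXiv:1412.6962.
\bibitem[CTW]{CTW} S.-J. Cheng, D. G. Taylor and W. Wang, The Bloch--Okounkov correlation functions of negative levels, arXiv:0706.3742.
\bibitem[CW]{CW} S.-J. Cheng and W. Wang, The Bloch--Okounkov correlation functions at higher levels, arXiv:math/0309186.
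\bibitem[Di]{Di} R. Dijkgraaf, Chiral deformations of conformal field theories, arXiv:hep-th/9609022.
\bibitem[DLM]{DLM} C. Dong, H. Li and G. Mason, Modular--invariance of trace functions in orbifold theory and generalized moonshine, {\em Comm. Math. Phys.} {\bf 214} (2000), 1--56.
\bibitem[FHL]{FHL} I. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic approaches to vertex operator algebras and modules, {\em Mem. Amer. Math. Soc.} {\bf 104} (1993).
\bibitem[GHJ]{GHJ} M. R. Gaberdiel, T. Hartman and K. Jin, Higher spin black holes from CFT, {\em JHEP} {\bf 04} (2012), 103.
\bibitem[GLT]{GLT} Z. Gui, S. Li and X. Tang, Contact term algebras and Dijkgraaf's master equation, arXiv:2506.13194.
\bibitem[HM]{HM} K. Hong-Minh and S. Mozgovoy, Quasi--modularity of $q$--traces and integrals over Hilbert schemes, arXiv:2610.02049.
\bibitem[vI]{vI} J.-W. M. van Ittersum, The Bloch--Okounkov theorem for congruence subgroups and Taylor coefficients of quasi--Jacobi forms, arXiv:2102.12964.
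\bibitem[LZ]{LZ} S. Li and J. Zhou, Regularized integrals on elliptic curves and holomorphic anomaly equations, arXiv:2205.14562.
\bibitem[MTZ]{MTZ} G. Mason, M. P. Tuite and A. Zuevsky, Torus $n$--point functions for $\mathbb R$--graded vertex operator superalgebras and continuous fermion orbifolds, {\em Comm. Math. Phys.} {\bf 283} (2008), 305--342.
\bibitem[Mi]{Mi} A. Milas, Formal differential operators, vertex operator algebras and zeta--values, II, arXiv:math/0303154.
\bibitem[OP]{OP} G. Oberdieck and A. Pixton, Holomorphic anomaly equations and the Igusa cusp form conjecture, arXiv:1706.10100.
\bibitem[Se]{Se} T. Sengupta, Modular properties of correlators in generalised Gibbs ensembles, arXiv:2611.04636.
\bibitem[TW]{TW} D. G. Taylor and W. Wang, The Bloch--Okounkov correlation functions of classical type, arXiv:math/0609036.
\bibitem[We]{We} A. Weil, {\em Elliptic functions according to Eisenstein and Kronecker}, Springer, 1976.
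\bibitem[Zo]{Zo} J. Zhou, Gromov--Witten generating series of elliptic curves and iterated integrals of Eisenstein--Kronecker forms, arXiv:2310.08018.
\bibitem[Zh]{Zh} Y. Zhu, Modular invariance of characters of vertex operator algebras, {\em J. Amer. Math. Soc.} {\bf 9} (1996), 237--302.
\end{thebibliography}

\end{document}
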